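\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{{\mathbb{G}_{\mathrm{m}}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ubk}{\underline{\bk}}
\newcommand{\bxi}{\bar\xi}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\mon}{{\mathrm{mon}}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Dmix}{D^{\mathrm{mix}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
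\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Nilpotent monodromy and constructibility]{Nilpotent monodromy and constructibility for parity sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar's nearby cycles functor for complexes of parity sheaves rests on a constructibility theorem: if the equivariant cohomology of each stratum is free over $\sH^\bullet_\Gm(\mathrm{pt})$, then the constructible and monodromic derived categories are equivalent. We give a short proof, under a weaker hypothesis. A monodromic complex is constructible exactly when its monodromy is nilpotent, and nilpotence follows by differentiating the equation that defines a monodromic complex.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $\cX$ be a stratified space with an action of $\Gm$. Out of the equivariant parity sheaves~\cite{jmw} on $\cX$, Achar~\cite{achar} builds two triangulated categories and a functor
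\[
\Mon: \Dmix(\cX,\bk) \to \Dmix_\mon(\cX,\bk).
\]
The source generalizes the mixed modular derived category of~\cite{ar}. The target has room for analogues of pro-unipotent local systems, and those of its objects that come from the source are called \emph{constructible}. The constructibility theorem~\cite[Theorem~8.4]{achar} asserts that \emph{$\Mon$ is an equivalence if $\cX$ is $R$-free}, that is, if the equivariant cohomology of each stratum is free over $R = \sH^\bullet_\Gm(\mathrm{pt},\bk) = \bk[\xi]$.

Nearby cycles exist in this setting because of that theorem. Given an equivariant map $f: \cX \to \bA^1$ whose special fiber is $R$-free, it supplies the functor $\Mon^{-1}$ in Achar's formula
\begin{equation}\label{eqn:nearby}
\Psi_f(\cF) = \Mon^{-1}(\mathbf{i}^*\mathbf{j}_*\cJ(\cF))\la -2\ra.
\end{equation}
See~\cite[\S10]{achar} for the notation, and~\cite{arider} for computations.

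In this paper we give a short proof of the constructibility theorem, starting from the definitions and assuming no result of~\cite{achar}. The hypothesis we need is weaker than $R$-freeness: on each stratum, $\xi$ should be part of a $\bk$-basis of the second equivariant cohomology group. The precise statement is Theorem~\ref{thm:main}.

\subsection{The classical theory of matrix factorizations}

An object of $\Dmix_\mon(\cX,\bk)$ has a differential $\delta$ with $\delta^2 = \sr\xi$, where $\sr$ is a variable that acts as the monodromy. It is thus a kind of matrix factorization~\cite{eisenbud}, and $\Mon$ resembles the functor in Kn\"orrer periodicity~\cite{knorrer}.

We borrow two standard devices from that subject. First, differentiating an equation $\delta^2 = W$ shows that the derivatives of $W$ are null-homotopic. Second, an object on which a scalar is null-homotopic is a summand of the cone of that scalar. Dyckerhoff and Murfet use both to produce finite models of matrix factorizations~\cite[\S\S2--4]{dm}. Our criterion for constructibility is modeled on the fact that, over a hypersurface ring, finite projective dimension is detected by nilpotence of the Eisenbud operator (see~\cite{eisenbud, bw}). Our hypothesis on $\xi$ is the analogue of the condition $x \notin \mathfrak{m}^2$ in Nagata's change of rings theorem~\cite[\S2.2]{avramov}. None of these results is invoked below.

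\subsection{Nilpotence and constructibility}

The proof has two independent halves.
\begin{enumerate}
\item \emph{An object with nilpotent monodromy is constructible.} A $2 \times 2$ matrix identity shows that the cone of $\sr$ on any object $\cF$ is constructible. Hence so is the cone of $\sr^n$, and if $\sr^n$ vanishes on $\cF$, then $\cF$ is a summand of that cone.
\item \emph{Under our hypothesis, every object has nilpotent monodromy.} On one stratum, differentiating $\delta^2 = \sr\xi$ in the direction of $\xi$ gives a homotopy from $\sr$ to a strictly triangular matrix. The usual exact sequence for morphisms of parity sheaves then gives the general case.
\end{enumerate}

The only earlier proof we know is the one in~\cite{achar}. (Our references and comparisons are to the arXiv version of December 2018.) It treats one stratum by an induction on rank, with changes of basis and a case analysis of the coefficients of $\delta$~\cite[Proposition~8.3]{achar}. It then assembles the strata by constructing a recollement for both categories and showing that $\Mon$ respects it~\cite[Theorem~6.1 and Proposition~6.7]{achar}. Both steps disappear here, since nilpotence can be tested on complexes of morphisms without decomposing any object. The one added ingredient is a routine lemma on idempotents. Recollement is still what defines $\mathbf{i}^*$ and $\mathbf{j}_*$ in~\eqref{eqn:nearby}, and we do not revisit it or the further properties of $\Psi_f$.

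Two of our formulas have antecedents in~\cite{achar}. The homotopy that we use to prove full faithfulness serves there to compute the monodromy~\cite[Proposition~5.7]{achar}. The first column of the isomorphism in Lemma~\ref{lem:cone} is the unit of the adjunction in~\cite[Proposition~5.10]{achar}.

\subsection{Contents of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:derived} recall the setting and prove the lemma on idempotents. The two halves of the argument occupy Sections~\ref{sec:monodromy} and~\ref{sec:constr}. Section~\ref{sec:examples} illustrates the hypothesis with two examples.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Parity sheaves}

The coefficient ring $\bk$ is either a field or a complete discrete valuation ring. Fix a complex algebraic group of the form $\Gm \ltimes H$, acting on a variety $X$ and preserving each stratum of an algebraic stratification $(X_s)$. Write $\cX = X/H$ and $\cX_s = X_s/H$. All sheaves are $\Gm \ltimes H$-equivariant. We make two assumptions on each stratum:
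\begin{enumerate}
\item The ring $\sH_s = \sH^\bullet_{\Gm \ltimes H}(X_s,\bk)$ is free over $\bk$ and vanishes in odd degrees.
\item Equivariant local systems on $X_s$ are constant. In particular, $\sH_s^0 = \bk$.
\end{enumerate}
The further assumption in~\cite{achar} that parity extensions exist will not be needed.

Write $\{1\}$ for the shift in the equivariant derived category. A complex is \emph{even} if its $*$- and $!$-restrictions to each stratum are finite direct sums of objects $\ubk\{2n\}$. A \emph{parity sheaf} is a complex $\cF \oplus \cG\{1\}$ with $\cF$ and $\cG$ even. We use the standard facts that $\Hom$-groups between parity sheaves are finitely generated over $\bk$, and that idempotents split in the category of parity sheaves~\cite[\S\S2.1--2.2]{jmw}. The ring $R = \bk[\xi]$, with $\xi$ in degree $2$, acts centrally on the graded $\Hom$-groups.

Let $i$ be the inclusion of a closed stratum, and $j$ that of its complement. The functors $i^*$, $i^!$, and $j^*$ are $R$-linear and preserve parity sheaves. For parity sheaves $\cF$ and $\cG$, the triangle $i_*i^!\cG \to \cG \to j_*j^*\cG \to$ gives a natural exact sequence
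\begin{equation}\label{eqn:ses}
0 \to \Hom(i^*\cF,i^!\cG\{n\}) \to \Hom(\cF,\cG\{n\}) \to \Hom(j^*\cF,j^*\cG\{n\}) \to 0,
\end{equation}
as in~\cite[Proposition~2.6]{jmw}. To see this, we may take $\cF$ and $\cG$ even. For odd $n$, the first term vanishes by assumption~(1). By induction on the number of strata the third term vanishes, and hence so does the second. Thus all connecting maps in the long exact sequence are zero.

\begin{defn}
We call $\cX$ \emph{$R$-free} if each $\sH_s$ is a free $R$-module. We call it \emph{$\xi$-split} if for each $s$ there is a $\bk$-linear map $\partial: \sH^2_s \to \bk$ with $\partial(\xi) = 1$.
\end{defn}

An $R$-free space is $\xi$-split. Indeed, the map $\xi: \bk = \sH^0_s \to \sH^2_s$ is then injective, and it splits because its cokernel is a summand of the free $\bk$-module $\sH_s/\xi\sH_s$.

\subsection{Graded parity sheaves}

A \emph{graded parity sheaf} is a finite formal sum $\cF = \bigoplus_p \cF^p[-p]$ of parity sheaves. Its Tate twists are $\cF\la n\ra = \cF\{-n\}[n]$. Morphisms form bigraded modules
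\begin{equation}\label{eqn:uhom}
\uHom(\cF,\cG)^m_n = \bigoplus_{p \in \Z} \Hom(\cF^p, \cG^{p+m-n}\{n\}),
\end{equation}
with the evident composition. An element $f$ of~\eqref{eqn:uhom} has \emph{bidegree} $(m,n)$ and \emph{cohomological degree} $|f| = m$. Thus $\xi$ has bidegree $(2,2)$.

Identity maps of parity sheaves give an invertible element of $\uHom(\cF,\cF\la n\ra[m])$, of bidegree $(-m,n)$. We suppress these elements when writing a morphism between direct sums as a matrix. Matrices then multiply in the ordinary way, without signs.

\section{Two derived categories}
\label{sec:derived}

The definitions in this section are those of~\cite[\S\S3--4]{achar}. In each case we describe a differential bigraded category. A \emph{chain map} is a cocycle of bidegree $(0,0)$, and the derived category is obtained by taking chain maps modulo coboundaries.

\subsection{The constructible derived category}

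Let $\Lambda = \bk[\bxi]/(\bxi^2)$, with $\bxi$ of bidegree $(1,2)$. Elements $f = f_0 + \bxi f_1$ of $\Lambda \otimes \uHom(\cF,\cG)$ are composed using the rule $g\bxi = (-1)^{|g|}\bxi g$. The formula $\kappa(f) = \xi f_1$ defines an odd derivation of square zero.

An object of $\Dmix(\cX,\bk)$ is a graded parity sheaf $\cF$ together with an element $\delta \in \Lambda \otimes \uEnd(\cF)$ of bidegree $(1,0)$ such that\footnote{The term $\kappa(\delta)$ is omitted in the display in~\cite[\S3.2]{achar}. It is present wherever the equation is used there, and in~\cite[\S2.2]{arider}.}
\begin{equation}\label{eqn:mc}
\delta^2 + \kappa(\delta) = 0.
\end{equation}
The morphism complexes are $\Lambda \otimes \uHom(\cF,\cG)$, with $d(f) = \delta_\cG f - (-1)^{|f|} f \delta_\cF + \kappa(f)$.

\begin{lem}\label{lem:idem}
Idempotents split in $\Dmix(\cX,\bk)$.
\end{lem}
\begin{proof}
Let $x$ be a chain map representing an idempotent endomorphism of $(\cF,\delta)$. The commutative algebra $\bk[x]$ is finite over the complete local ring $\bk$, so it is a finite product of local rings~\cite[Corollary~7.6]{eisenbud-book}. Idempotents lift from any quotient of such a product. Our idempotent is therefore represented by a chain map $e = e_0 + \bxi e_1$ with $e^2 = e$, and hence $e_0^2 = e_0$.

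The element $u = ee_0 + (1-e)(1-e_0)$ satisfies $eu = ue_0$. It is congruent to $1$ modulo $\bxi$, so it is invertible. Put $\delta' = u^{-1}(\delta u + \kappa(u))$. Letting elements act on $\Lambda \otimes \uEnd(\cF)$ by left multiplication, equation~\eqref{eqn:mc} says that $(\kappa + \delta)^2 = 0$. Since $\kappa + \delta' = u^{-1}(\kappa + \delta)u$, it holds for $\delta'$ too.

Now $u$ is a chain isomorphism $(\cF,\delta') \to (\cF,\delta)$ under which $e_0$ corresponds to $e$. So $e_0$ is a chain map for $\delta'$, and as $\kappa(e_0) = 0$, it commutes with $\delta'$. The decomposition of graded parity sheaves $\cF = \operatorname{im} e_0 \oplus \ker e_0$ is thus a decomposition of $(\cF,\delta')$, and it splits the idempotent.
\end{proof}

\subsection{The monodromic derived category}

Let $\sr$ be a central variable of bidegree $(0,-2)$, and write $M[\sr] = \bk[\sr] \otimes M$. An object of $\Dmix_\mon(\cX,\bk)$ is a graded parity sheaf $\cF$ together with an element $\delta \in \uEnd(\cF)[\sr]$ of bidegree $(1,0)$ such that
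\begin{equation}\label{eqn:curv}
\delta^2 = \sr\xi \cdot \id.
\end{equation}
The morphism complexes are $\uHom(\cF,\cG)[\sr]$, with $d(f) = \delta_\cG f - (-1)^{|f|} f \delta_\cF$.

The \emph{monodromy} of $\cF$ is the morphism $\sr \cdot \id: \cF \to \cF\la 2\ra$. It is \emph{nilpotent} if $\sr^n \cdot \id$ is a coboundary for some $n \ge 1$. In that case, by the Leibniz rule, $\sr^n$ annihilates the cohomology of $\uHom(\cF,\cG)[\sr]$ for every object $\cG$.

\subsection{Triangulated structure}
\label{ss:tri}

Both categories have Tate twists, and both have shifts and cones given by the usual formulas
\[
(\cF,\delta)[1] = (\cF[1],-\delta),
\qquad
\cone(f: \cF \to \cG) = \left(\cG \oplus \cF[1], \begin{bmatrix} \delta_\cG & f \\ 0 & -\delta_\cF \end{bmatrix}\right).
\]
(The suppressed identification of $\cF$ with $\cF[1]$ is odd, so it anticommutes with $\bxi$.) We use the general fact that the homotopy category of a dg category with shifts and cones is triangulated, and that a dg functor between two such categories induces a triangulated functor~\cite{bk}.

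\section{Monodromy}
\label{sec:monodromy}

In this section $\cX$ need not be $\xi$-split.

\subsection{The monodromy functor}

We recall the matrix form of $\Mon$ from~\cite[\S5.1]{achar}. For homogeneous $f = f_0 + \bxi f_1 \in \Lambda \otimes \uHom(\cF,\cG)$, put
\[
\mu(f) = \begin{bmatrix} f_0 & -(-1)^{|f|}f_1 \\ 0 & (-1)^{|f|}f_0 \end{bmatrix},
\qquad
\omega = \begin{bmatrix} 0 & \sr \\ \xi & 0 \end{bmatrix}.
\]
Here $\mu(f)$ goes from $\cF \oplus \cF\la -2\ra[1]$ to $\cG \oplus \cG\la -2\ra[1]$, and $\omega$ acts on either one. Define
\[
\Mon(\cF,\delta) = (\cF \oplus \cF\la -2\ra[1],\ \mu(\delta) + \omega),
\qquad
\Mon(f) = \mu(f).
\]
Multiplying matrices gives
\[
\mu(gf) = \mu(g)\mu(f), \qquad
\omega\mu(f) - (-1)^{|f|}\mu(f)\omega = \mu(\kappa(f)), \qquad
\omega^2 = \sr\xi.
\]
Hence $\mu(\delta) + \omega$ satisfies~\eqref{eqn:curv}, and $\mu$ commutes with $d$. So $\Mon$ is a dg functor. It induces a triangulated functor of derived categories that commutes with Tate twists.

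\begin{prop}\label{prop:ff}
The functor $\Mon$ is fully faithful.
\end{prop}
\begin{proof}
Let $M$ be the complex of morphisms from $\cF$ to $\cG$, and $C$ the complex of morphisms from $\Mon(\cF)$ to $\Mon(\cG)$. Extend $\mu$ to a $\bk[\sr]$-linear map of complexes $M[\sr] \to C$. Write $\delta_\cG = a + \bxi b$, and consider on $\Mon(\cG)$ the matrices
\[
\mu(\delta_\cG) + \omega = \begin{bmatrix} a & \sr + b \\ \xi & -a \end{bmatrix},
\qquad
h = \begin{bmatrix} 0 & 0 \\ 1 & 0 \end{bmatrix},
\qquad
d(h) = \begin{bmatrix} \sr + b & 0 \\ 0 & \sr + b \end{bmatrix}.
\]
Each element of $C$ is uniquely of the form $\mu(f) + h\mu(g)$ with $f, g \in M[\sr]$: its top row determines $f$, and its bottom row then determines $g$. By the Leibniz rule,
\[
d(\mu(f) + h\mu(g)) = \mu(df + (\sr + b)g) - h\mu(dg).
\]
So $C$ is the cone of the map $\sr + b: M[\sr]\la -2\ra \to M[\sr]$. Since $\sr + b$ is monic in $\sr$, this map is injective, and division with remainder shows that $M$ maps isomorphically onto its cokernel. Therefore $\mu: M \to C$ is a quasi-isomorphism.
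\end{proof}

\subsection{The image of the monodromy functor}

An object of $\Dmix_\mon(\cX,\bk)$ is \emph{constructible} if it is isomorphic to some $\Mon(\cG)$. By Proposition~\ref{prop:ff}, the constructible objects form a triangulated subcategory stable under Tate twists. By Lemma~\ref{lem:idem}, this subcategory is closed under direct summands.

\begin{lem}\label{lem:cone}
For every $(\cF,\delta) \in \Dmix_\mon(\cX,\bk)$, the cone of $\sr: \cF\la -2\ra \to \cF$ is constructible.
\end{lem}
\begin{proof}
Write $\delta = a + \sr c$ with $a \in \uEnd(\cF)$ and $c \in \uEnd(\cF)[\sr]$. Then $\sr\xi = \delta^2 = a^2 + \sr(ac + c\delta)$, so $a^2 = 0$ and $ac + c\delta = \xi$. The first equation makes $(\cF,a)$ an object of $\Dmix(\cX,\bk)$. The second gives
\[
\begin{bmatrix} a & \sr \\ \xi & -a \end{bmatrix}
\begin{bmatrix} 1 & 0 \\ c & 1 \end{bmatrix}
=
\begin{bmatrix} \delta & \sr \\ c\delta & -a \end{bmatrix}
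=
\begin{bmatrix} 1 & 0 \\ c & 1 \end{bmatrix}
\begin{bmatrix} \delta & \sr \\ 0 & -\delta \end{bmatrix}.
\]
Thus $\left[\begin{smallmatrix} 1 & 0 \\ c & 1 \end{smallmatrix}\right]$ is a chain isomorphism from the cone to $\Mon(\cF,a)$.
\end{proof}

\begin{prop}\label{prop:criterion}
An object $\cF \in \Dmix_\mon(\cX,\bk)$ is constructible if and only if its monodromy is nilpotent.
\end{prop}
\begin{proof}
Let $\cC_n$ be the cone of $\sr^n: \cF\la -2n\ra \to \cF$. The octahedral axiom gives distinguished triangles
\[
\cC_1\la -2n\ra \to \cC_{n+1} \to \cC_n \to,
\]
so every $\cC_n$ is constructible, by Lemma~\ref{lem:cone} and induction. If $\sr^n$ vanishes on $\cF$, then $\cC_n \cong \cF \oplus \cF\la -2n\ra[1]$, and the summand $\cF$ is constructible.

Conversely, suppose $\cF = \Mon(\cG)$. By Proposition~\ref{prop:ff}, the class of $\sr^n \cdot \id$ comes from the part of $\Lambda \otimes \uEnd(\cG)$ of bidegree $(0,-2n)$. By~\eqref{eqn:uhom}, that part is zero for large $n$, since only finitely many $\cG^p$ are nonzero.
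\end{proof}

\section{Constructibility}
\label{sec:constr}

\begin{prop}\label{prop:nilp}
If $\cX$ is $\xi$-split, then every object $(\cF,\delta)$ of $\Dmix_\mon(\cX,\bk)$ has nilpotent monodromy.
\end{prop}
\begin{proof}
{\it Step 1. The case of a single stratum $\cX_s$.}
The graded parity sheaf $\cF$ is a finite sum $\bigoplus_p \ubk\la n_p\ra[m_p]$, so $\uEnd(\cF)[\sr]$ is a matrix ring over $\sH_s[\sr]$. Write $\delta = \delta_0 + \delta_2 + \delta_4 + \cdots$, where $\delta_k$ has entries in $\sH^k_s[\sr]$. The component of~\eqref{eqn:curv} with entries in $\sH^2_s[\sr]$ is
\[
\delta_0\delta_2 + \delta_2\delta_0 = \sr\xi \cdot \id.
\]
Extend $\partial: \sH^2_s \to \bk$ linearly over $\bk[\sr]$, apply it to each entry, and put $h = \partial(\delta_2)$. This element has bidegree $(-1,-2)$. Since the entries of $\delta_0$ lie in $\bk[\sr]$, we obtain
\[
\delta_0 h + h\delta_0 = \sr \cdot \id.
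\]
It follows that the cocycle $\nu = \sr \cdot \id - d(h)$ has entries in $\sH^{>0}_s[\sr]$. On the other hand, $|\nu| = 0$, so its $(p,q)$ entry lies in $\sH_s^{m_p - m_q}[\sr]$. That entry therefore vanishes unless $m_p > m_q$. Thus $\nu$ is strictly triangular when the summands are ordered by $m_p$, and $\nu^n = 0$ for some $n$. Since $\sr \cdot \id$ is cohomologous to $\nu$, its $n$th power is a coboundary.

{\it Step 2. The general case.}
We use induction on the number of strata. Let $i$ be the inclusion of a closed stratum, and $j$ that of its complement. Applying the $R$-linear functors $i^*$, $i^!$, and $j^*$ to the terms of $\cF$ and the coefficients of $\delta$ preserves~\eqref{eqn:curv}, so it yields monodromic objects $i^*\cF$, $i^!\cF$, and $j^*\cF$. The exact sequence~\eqref{eqn:ses} is natural in both variables, so
\[
0 \to \uHom(i^*\cF,i^!\cF)[\sr] \to \uEnd(\cF)[\sr] \to \uEnd(j^*\cF)[\sr] \to 0
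\]
is an exact sequence of complexes of $\bk[\sr]$-modules. The cohomology of the first complex is killed by some $\sr^m$, by Step~1 applied to $i^*\cF$. That of the third is killed by some $\sr^n$, by induction. Hence $\sr^{m+n}$ kills the cohomology of the middle complex, and in particular the class of $\id_\cF$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $\cX$ is $R$-free or, more generally, $\xi$-split. Then $\Mon: \Dmix(\cX,\bk) \to \Dmix_\mon(\cX,\bk)$ is an equivalence of triangulated categories.
\end{thm}
\begin{proof}
It is fully faithful by Proposition~\ref{prop:ff}, and essentially surjective by Propositions~\ref{prop:criterion} and~\ref{prop:nilp}.
\end{proof}

Applied to the special fiber of $f$, these results show that the formula~\eqref{eqn:nearby} makes sense and that the monodromy of $\Psi_f(\cF)$ is nilpotent.

\section{Examples}
\label{sec:examples}

\subsection{A space that is not \texorpdfstring{$R$}{R}-free}

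Let $H$ be trivial, and let $\Gm$ act by scaling on the single stratum $X_s = \bA^n \smallsetminus \{0\}$, with $n \ge 2$. The quotient is $\mathbb{P}^{n-1}$, so equivariant local systems are constant and $\sH_s = \bk[\xi]/(\xi^n)$. This is a torsion $R$-module, but the space is $\xi$-split, and Theorem~\ref{thm:main} applies.

\subsection{A stratum that is not \texorpdfstring{$\xi$}{xi}-split}

For a single stratum, the $\xi$-split hypothesis is also necessary. Let $\varpi$ generate the maximal ideal of $\bk$, so that $\varpi = 0$ for a field. If $\cX_s$ is not $\xi$-split, then no coordinate of $\xi$ in a basis of $\sH^2_s$ is a unit, so $\xi = \varpi\eta$ for some $\eta \in \sH^2_s$. Consider the monodromic object
\[
\left(\ubk \oplus \ubk\la -2\ra[1],\ \begin{bmatrix} 0 & \varpi\sr \\ \eta & 0 \end{bmatrix}\right).
\]
The entries of its differential lie in the ideal of $\sH_s[\sr]$ generated by $\varpi$ and $\sH^{>0}_s$, and hence so do the entries of every coboundary. This ideal contains no power of $\sr$. By Proposition~\ref{prop:criterion}, the object is not constructible.

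\end{document}
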